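\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Mb{\overline{\operatorname{M}}}
\newcommand\frg{\mathfrak{g}}
\newcommand\VV{\mathbb{V}}
\newcommand\DD{\mathbb{D}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\mo{\mathcal{O}}
\newcommand\ma{\mathcal{A}}
\newcommand\mb{\mathcal{B}}
\newcommand\mh{\mathcal{H}}
\newcommand\mi{\mathcal{I}}
\newcommand\mj{\mathcal{J}}
\newcommand\mk{\mathcal{K}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Pic{\operatorname{Pic}}

\begin{document}

\title{A finiteness theorem for conformal blocks divisors}
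\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n$, finitely many base point free divisors on $\Mb_{0,n}$ are shown to generate a cone containing the conformal blocks divisors of all simple Lie algebras, levels and weights. It follows that these divisors define only finitely many contractions, that their limits are semiample, and that they remain semiample modulo every prime outside a finite set depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

A simple Lie algebra $\frg$, a level $\ell$, and an $n$-tuple $\vec\lambda$ of dominant weights of level $\ell$ determine a vector bundle of conformal blocks $\VV_{\frg,\vec\lambda,\ell}$ on the moduli space $\Mb_{0,n}$ of stable pointed rational curves \cite{TUY}. Fakhruddin \cite[Lemma 2.5]{Fak} showed that it is a quotient of the constant bundle of coinvariants:
\begin{equation}\label{quotient}
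A_{\frg,\vec\lambda}\otimes\mo_{\Mb_{0,n}}\twoheadrightarrow \VV_{\frg,\vec\lambda,\ell},
\qquad A_{\frg,\vec\lambda}=(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})_{\frg}.
\end{equation}
The divisor $\DD=\DD_{\frg,\vec\lambda,\ell}=c_1(\VV_{\frg,\vec\lambda,\ell})$ is therefore base point free. We write $\phi_{\DD}$ for the morphism with connected fibers that it defines.

For fixed $n$ there are infinitely many triples $(\frg,\vec\lambda,\ell)$, and one would like to know whether their divisors are governed by a finite amount of data. Belkale, Gibney and Mukhopadhyay \cite{BGM} ask whether the cone they span is finitely generated, and whether it is the whole nef cone. These questions motivate the vanishing theorems and identities of that paper. Finite generation is known in type A at level one, by Giansiracusa and Gibney \cite{GG}, and for some families of rank one bundles \cite{Kaz,Hob}. Fedorchuk \cite{Fed13,Fed14} showed that the type A level one divisors are equivalent to effective sums of boundary divisors avoiding any given point, so that they are semiample in every characteristic.

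The geometry of $\Mb_{0,n}$ is not known to force any finiteness in general. The space is not a Mori dream space for $n\ge 7$ \cite{CT,Bra}. The F-conjecture, which would have made its nef cone polyhedral, has recently been disproved by Alexeev \cite{Ale}.

Here we prove that all conformal blocks divisors on $\Mb_{0,n}$ nevertheless lie in one finitely generated cone of semiample divisors (Theorem \ref{main}). The reason is an estimate for their boundary coefficients which does not depend on $\frg$, $\ell$ or $\vec\lambda$ (Theorem \ref{estimate}).

\subsection{Definitions and statements of results}

\subsubsection{Notation}
We work over $\CC$ unless stated otherwise. Fix $n\geq 4$ and put $X=\Mb_{0,n}$. The boundary divisors $\delta_I$ are indexed by the set $\mb$ of subsets $I\subseteq\{1,\dots,n-1\}$ with $2\le |I|\le n-2$. They generate $\Pic(X)$, on which linear and numerical equivalence agree \cite{Keel92}. For a projective variety $Z$, the real N\'eron--Severi space is $N^1(Z)$.

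The invariant form on $\frg$ is normalized so that the highest root $\theta$ has square length $2$, and $P_\ell$ is the set of dominant weights $\mu$ with $(\mu,\theta)\le\ell$. We put $\kappa=\ell+h^\vee$, where $h^\vee$ is the dual Coxeter number, and
\[
\Delta_\nu=\frac{(\nu,\nu+2\rho)}{2\kappa}
\]
for every dominant weight $\nu$, whether or not it lies in $P_\ell$.

\subsubsection{The finiteness theorem}

\begin{theorem}\label{main}
For every $n$ there are base point free divisors $B_1,\dots,B_N$ on $\Mb_{0,n}$ with the following property. For every simple Lie algebra $\frg$, every level $\ell$ and every $\vec\lambda\in P_\ell^n$, the divisor $\DD_{\frg,\vec\lambda,\ell}$ is a non-negative rational combination of $B_1,\dots,B_N$.
\end{theorem}

\begin{remark}
The $B_j$ come from a compactness argument, which gives no bound on $N$. We do not claim that they are conformal blocks divisors. Thus we do not decide whether the cone spanned by conformal blocks divisors is itself polyhedral. Nor do we answer the question of \cite{Fed13}, whether every conformal blocks divisor is an effective sum of boundary divisors.
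\end{remark}

\subsubsection{The boundary estimate}

\begin{theorem}\label{estimate}
Let $\VV=\VV_{\frg,\vec\lambda,\ell}$, $\DD=c_1(\VV)$ and $x\in X$. There are real numbers $a_I$, $I\in\mb$, such that:
\begin{enumerate}
\item[(a)] $\DD=\sum_I a_I\delta_I$ in $N^1(X)$;
\item[(b)] $a_I=0$ whenever $x\in\delta_I$;
\item[(c)] for each $I$, some section of $\det\VV$ is non-zero at $x$ and vanishes along $\delta_I$ to order at least $a_I$.
\end{enumerate}
\end{theorem}

The $a_I$ are expected values of Casimir operators. This theorem is the only property of conformal blocks needed for Theorem \ref{main}.

\subsubsection{Applications}
Sufficient conditions for $\phi_{\DD}$ to contract an F-curve are given in \cite{BGM}. Theorem \ref{estimate} yields a necessary and sufficient condition, valid for any curve.

\begin{proposition}\label{extremal}
A connected projective curve $C\subseteq\Mb_{0,n}$ is contracted by $\phi_{\DD}$ if and only if $\DD$ is a linear combination of the boundary divisors disjoint from $C$.
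\end{proposition}

Let $\overline{\operatorname{CB}}_n\subseteq N^1(X)$ be the closed convex cone spanned by all conformal blocks divisors.

\begin{corollary}\label{cor}
Fix $n$, and let $\frg$, $\ell$ and $\vec\lambda$ vary.
\begin{enumerate}
\item[(a)] There are only finitely many morphisms $\phi_{\DD}$, up to isomorphism.
\item[(b)] Every rational class in $\overline{\operatorname{CB}}_n$ is semiample.
\item[(c)] Only finitely many extremal rays of the nef cone lie in $\overline{\operatorname{CB}}_n$. If $\overline{\operatorname{CB}}_n$ is the whole nef cone, then the nef cone is rational polyhedral and every nef divisor is semiample.
\item[(d)] There is a finite set of primes, depending only on $n$, such that every $\DD_{\frg,\vec\lambda,\ell}$ is semiample on $\Mb_{0,n}$ in characteristic $p$ for all $p$ outside this set.
\end{enumerate}
\end{corollary}

In (d), a divisor is carried to characteristic $p$ by writing it in terms of boundary divisors. The level and the rank of $\frg$ may be arbitrarily large compared with $p$. A consequence in positive genus is given in Corollary \ref{genus}.

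\subsection{A note on the methods}
The proof of Theorem \ref{estimate} combines Fakhruddin's Chern class formula with the sewing construction of \cite{TUY} and the unitarity of integrable modules. It rewrites the Chern class using weights on the edges of a complete graph, as Fedorchuk does in \cite{Fed13}, except that the weights here are operators.

To deduce Theorem \ref{main}, we examine a sequence of divisors one order of magnitude at a time, and show that each limiting direction defines a morphism. This requires a semiampleness criterion (Theorem \ref{criterion}). Its proof follows the pattern of Keel's induction \cite{Keel99}, carried out on non-reduced subschemes as in Birkar's work \cite{Bir}.

\section{Casimir operators and sewing}

Fix $(\frg,\vec\lambda,\ell)$, and write $A=A_{\frg,\vec\lambda}$, $\VV=\VV_{\frg,\vec\lambda,\ell}$ and $r=\operatorname{rk}\VV$. We assume $r>0$, since Theorem \ref{estimate} is trivial otherwise. For $I\subseteq\{1,\dots,n\}$, let $V_I=\bigotimes_{i\in I}V_{\lambda_i}$.

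\subsection{Divisor classes}
For $I\in\mb$ and $\mu\in P_\ell$, let $r_{I,\mu}$ be the product of the ranks of the conformal blocks with weights $((\lambda_i)_{i\in I},\mu)$ and $(\mu^*,(\lambda_j)_{j\notin I})$. Factorization gives $r=\sum_\mu r_{I,\mu}$. Fakhruddin's formula \cite{Fak}, in the form given by Mukhopadhyay \cite{Muk}, is
\begin{equation}\label{chern}
\DD=r\sum_{i=1}^n\Delta_{\lambda_i}\psi_i-\sum_{I\in\mb}\beta_I\delta_I,
\qquad \beta_I=\sum_{\mu\in P_\ell}r_{I,\mu}\Delta_\mu .
\end{equation}
We also use the standard relation (see \cite[Section 2]{Fed13})
\begin{equation}\label{keel}
\psi_i+\psi_j=\sum_{I\in\mb,\ |I\cap\{i,j\}|=1}\delta_I\qquad (i\ne j).
\end{equation}

\subsection{Casimir operators}
Choose a compact form $\mathfrak k$ of $\frg$ and an orthonormal basis $\{J^a\}$ of $\sqrt{-1}\,\mathfrak k$. Give each $V_{\lambda_i}$ a $\mathfrak k$-invariant Hermitian inner product, and identify $A$ with the subspace of invariants in $\bigotimes_i V_{\lambda_i}$. Let $J^a_i$ denote the action of $J^a$ on the $i$th factor. The operators
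\[
K_I=\frac1{2\kappa}\sum_a\Bigl(\sum_{i\in I}J_i^a\Bigr)^2,
\qquad
\Omega_{ij}=\frac1{2\kappa}\sum_aJ^a_iJ^a_j\quad(i\neq j)
\]
preserve $A$ and are self-adjoint. If $V_I[\nu]$ is the $\nu$-isotypic part of $V_I$, then $K_I$ acts on the summand $(V_I[\nu]\otimes V_{I^c})^{\frg}$ of $A$ by $\Delta_\nu$.

Since $\sum_iJ^a_i$ kills $A$, we have $K_I=-\sum_{i\in I,\,j\notin I}\Omega_{ij}$ on $A$. In particular $\Delta_{\lambda_i}=-\sum_{j\ne i}\Omega_{ij}$. By \eqref{keel}, the following holds in $N^1(X)\otimes_{\mathbb R}\operatorname{End}(A)$:
\begin{equation}\label{operator}
\sum_{I\in\mb}\delta_I\otimes K_I=-\sum_{i<j}(\psi_i+\psi_j)\otimes\Omega_{ij}
=\Bigl(\sum_i\Delta_{\lambda_i}\psi_i\Bigr)\otimes\operatorname{id}.
\end{equation}

\subsection{Integrable modules}
For $\mu\in P_\ell$, let $\mh_\mu=\bigoplus_{d\ge0}\mh_\mu(d)$ be the integrable highest weight module of level $\ell$, graded so that $\mh_\mu(0)=V_\mu$. The following fact is well known.

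\begin{lemma}\label{sugawara}
If $V_\nu$ or its dual occurs in the $\frg$-module $\mh_\mu(d)$, then $d\ge\Delta_\nu-\Delta_\mu$. Equality holds if $d=0$.
\end{lemma}

\begin{proof}
The module $\mh_\mu$ has a positive definite Hermitian form for which $J^a(m)=J^a\otimes t^m$ is adjoint to $J^a(-m)$ \cite[Theorem 11.7]{Kac}. The Sugawara operator
\[
L_0=\frac1{2\kappa}\sum_aJ^a(0)^2+\frac1\kappa\sum_{m>0}\sum_aJ^a(-m)J^a(m)
\]
acts on $\mh_\mu(d)$ by $\Delta_\mu+d$. The first sum acts on a copy of $V_\nu$ or $V_\nu^*$ by $\Delta_\nu$. The second is positive semidefinite, and is zero on $\mh_\mu(0)$.
\end{proof}

\subsection{Sewing}\label{sewing}
We recall the sewing theorem of \cite[Section 6.2]{TUY}; see also \cite[Section 8]{DGT}. Let $y\in\delta_I$ correspond to a curve with exactly two components. Smoothing its node by the equation $z'z''=q$ gives an arc $\gamma:\operatorname{Spec}\CC[[q]]\to X$ through $y$, transverse to $\delta_I$. Conformal blocks on the two components, with weights $\mu$ and $\mu^*$ at the node, restrict to $\frg$-invariant functionals
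\[
\varphi':V_I\otimes\mh_\mu\to\CC,\qquad \varphi'':\mh_{\mu^*}\otimes V_{I^c}\to\CC .
\]
Let $\{e_{d,k}\}$ and $\{e^{d,k}\}$ be dual bases of $\mh_\mu(d)$ and $\mh_{\mu^*}(d)$. Then
\begin{equation}\label{sewn}
\Phi(v\otimes v')=\sum_{d\ge0}q^d\sum_k\varphi'(v\otimes e_{d,k})\,\varphi''(e^{d,k}\otimes v')
\end{equation}
is a section of $\gamma^*\VV^*\subseteq A^*[[q]]$, the inclusion being dual to \eqref{quotient}. As $\mu$ runs through $P_\ell$ and $\varphi',\varphi''$ run through bases, these sections form a $\CC[[q]]$-basis $\Phi_1,\dots,\Phi_r$ of $\gamma^*\VV^*$. If $\mu_j$ is the weight used for $\Phi_j$, then $\sum_j\Delta_{\mu_j}=\beta_I$.

\section{The proof of the boundary estimate}

Let $K_I$ act on $\wedge^rA$ as a derivation, and put $T_I=K_I-\beta_I$. These operators are self-adjoint. The identity of $A$ acts as a derivation on $\wedge^rA$ by the scalar $r$, so \eqref{chern} and \eqref{operator} give
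\begin{equation}\label{opchern}
\sum_{I\in\mb}\delta_I\otimes T_I=\DD\otimes\operatorname{id}.
\end{equation}
By \eqref{quotient}, each $w\in\wedge^rA$ gives a global section $s_w$ of $\det\VV$.

\begin{lemma}\label{order}
Suppose that $T_Iw=\alpha w$. Then $s_w$ vanishes along $\delta_I$ to order at least $\alpha$. If $\alpha\neq0$, then $s_w$ vanishes on $\delta_I$.
\end{lemma}

\begin{proof}
By linearity we may assume that $s_w\neq 0$ and that $w=u_1\wedge\dots\wedge u_r$, where
\[
u_k\in(V_I[\nu_k]\otimes V_{I^c})^\frg,\qquad \sum_k\Delta_{\nu_k}-\beta_I=\alpha .
\]
Take a general point $y\in\delta_I$ in Section \ref{sewing}. The order of $s_w$ along $\delta_I$ is then the order in $q$ of $\det(\Phi_j(u_k))$.

Because $\varphi'$ in \eqref{sewn} is $\frg$-invariant, the coefficient of $q^d$ in $\Phi_j(u_k)$ is zero unless $V_{\nu_k}^*$ occurs in $\mh_{\mu_j}(d)$. By Lemma \ref{sugawara}, the series $\Phi_j(u_k)$ has order at least $\Delta_{\nu_k}-\Delta_{\mu_j}$, and has no constant term unless $\Delta_{\nu_k}=\Delta_{\mu_j}$. Every term of the determinant thus has order at least $\sum_k\Delta_{\nu_k}-\sum_j\Delta_{\mu_j}=\alpha$, and has no constant term unless $\alpha=0$.
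\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Let $\xi\in\wedge^rA$ be a unit vector orthogonal to the kernel of the surjection $\wedge^rA\to\det\VV|_x$. Thus $s_w(x)\ne0$ if and only if $\langle w,\xi\rangle\neq0$. Define
\[
a_I=\langle T_I\xi,\xi\rangle .
\]
Part (a) follows from \eqref{opchern}. Decompose $\xi=\sum_\alpha\xi_\alpha$ into eigenvectors of $T_I$. Then $a_I=\sum_\alpha\alpha\|\xi_\alpha\|^2$, and $s_{\xi_\alpha}(x)\ne0$ whenever $\xi_\alpha\ne0$. If $x\in\delta_I$, Lemma \ref{order} forces $\xi_\alpha=0$ for $\alpha\neq 0$, which gives (b). In all cases $\xi_\alpha\neq0$ for some $\alpha\ge a_I$, and the section $s_{\xi_\alpha}$ satisfies (c).
\end{proof}

\begin{remark}
For $\mathfrak{sl}_2$ at level one with $\vec\lambda=(\omega_1,\omega_1,\omega_1,\omega_1)$, the divisor $\DD$ has degree one on $\Mb_{0,4}$, and each $T_I$ has eigenvalues $0$ and $2/3$. At $x=\delta_{12}$ the construction gives $\DD=\frac12\delta_{13}+\frac12\delta_{23}$.
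\end{remark}

\section{Application One: Contracted curves}

\begin{proof}[Proof of Proposition \ref{extremal}]
The condition is clearly sufficient. Conversely, suppose that $\DD$ has degree zero on every component of $C$, and apply Theorem \ref{estimate} at a point $x\in C$. Write $\sum a_I\delta_I=D^+-D^-$ as the difference of its positive and negative parts.

An effective real divisor which avoids $x$ and has degree zero on every component of $C$ is disjoint from $C$, because $C$ is connected. This applies to the zero divisors of the sections in (c), so $D^+$ is disjoint from $C$. It then applies to $D^-$, which avoids $x$ by (b) and has class $D^+-\DD$.
\end{proof}

Whether $\phi_\DD$ contracts a connected curve therefore depends only on which boundary divisors the curve meets. In particular there are at most $2^{2^{|\mb|}}$ morphisms $\phi_\DD$.

\section{Application Two: Limits, reduction modulo $p$, and positive genus}

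In this section we assume Theorem \ref{main}, and write $\Pi_n$ for the cone generated by $B_1,\dots,B_N$.

\begin{proof}[Proof of Corollary \ref{cor}]
If $\DD=\sum t_jB_j$ with $t_j\ge0$, then $\DD$ and $\sum_{t_j>0}B_j$ contract the same curves, and so define the same contraction. This gives (a). The cone $\Pi_n$ is closed, so it contains $\overline{\operatorname{CB}}_n$. Its rational points are semiample, and an extremal ray of the nef cone lying in $\Pi_n$ is spanned by some $B_j$. This gives (b) and (c).

The space $\Mb_{0,n}$ is smooth and projective over $\mathbb Z$, and its boundary divisors satisfy the same relations in every fiber \cite{Keel92}. The base locus of each $B_j$ over $\mathbb Z$ is closed and misses the generic fiber, so it lies over finitely many primes. For every other prime, all the $B_j$ are base point free, and (d) follows.
\end{proof}

\begin{corollary}\label{genus}
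Fix $g$ and $n$, and let $\lambda$ be the Hodge class on $\Mb_{g,n}$. There is a rational polyhedral cone of nef divisors on $\Mb_{g,n}$ containing every nef class of the form $\DD_{\frg,\vec\lambda,\ell}+t\lambda$ with $t\in\mathbb R$.
\end{corollary}

\begin{proof}
By \cite[Theorem 0.3]{GKM}, a divisor is nef if and only if it is non-negative on the one-dimensional strata and its pullback under $j:\Mb_{0,g+n}\to\Mb_{g,n}$ is nef. Here $j$ attaches $g$ fixed nodal tails of genus one, and the second condition is vacuous if $g+n\le3$. We have $j^*\lambda=0$, and by factorization $j^*\DD_{\frg,\vec\lambda,\ell}$ is a sum of conformal blocks divisors. So we may take the cone of classes which are non-negative on the one-dimensional strata and pull back into $\Pi_{g+n}$.
\end{proof}

\section{The proof of Theorem \ref{main}: Reduction to a semiampleness criterion}

\subsection{Controlled divisors}
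For $x\in X$, let $\Fr_x\subseteq N^1(X)$ be the closed convex cone generated by the effective divisors which do not contain $x$.

\begin{definition}
Let $\epsilon>0$. A class $D\in N^1(X)$ is \emph{$\epsilon$-controlled} if for every $x\in X$ it has an expression $D=\sum a_I\delta_I$ such that $a_I=0$ whenever $x\in\delta_I$, and
\[
D-\epsilon\sum_I|a_I|\delta_I\in\Fr_x .
\]
\end{definition}

Positive multiples of $\epsilon$-controlled classes are $\epsilon$-controlled.

\begin{lemma}\label{control}
Every conformal blocks divisor $\DD$ is $2^{-n}$-controlled.
\end{lemma}

\begin{proof}
Take the expression of Theorem \ref{estimate}, with positive part $D^+$. By (c), the cone $\Fr_x$ contains $\DD$ and each class $\DD-\max(a_I,0)\delta_I$. Hence it contains $|\mb|\DD-D^+$. The class of $\sum|a_I|\delta_I$ is $2D^+-\DD$, and $2|\mb|\le2^n$. Therefore
\[
2^n\DD-\sum_I|a_I|\delta_I=2(|\mb|\DD-D^+)+(2^n+1-2|\mb|)\DD\in\Fr_x.\qedhere
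\]
\end{proof}

Call a cone \emph{free} if it is generated by finitely many base point free divisors. By Lemma \ref{control}, Theorem \ref{main} is a consequence of the following.

\begin{theorem}\label{sandwich}
For each $\epsilon>0$, the $\epsilon$-controlled classes lie in a single free cone.
\end{theorem}

\subsection{The criterion}
Let $f:X\to Z$ be a surjective morphism to a projective variety. Put $N_f=f^*N^1(Z)$, and let $\Fr_x(f)$ be the closure of $\Fr_x+N_f$.

\begin{theorem}\label{criterion}
Let $L$ be a line bundle on $X$, let $\tau>0$, and let $\{E_a\}$ be a finite collection of effective divisors such that $L$ is trivial on each $X\setminus E_a$. Suppose that for every $x\in X$ there is an index $a$ with
\[
x\notin E_a\qquad\text{and}\qquad L-\tau E_a\in\Fr_x(f).
\]
Then $L^{k}\otimes f^*H$ is base point free for some $k>0$ and some line bundle $H$ on $Z$.
\end{theorem}

This holds for any smooth complex projective variety $X$, and is proved in Section \ref{criterionproof}.

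\subsection{Limiting directions define morphisms}

\begin{proposition}\label{limit}
Let $D_m$ be $\epsilon$-controlled classes which converge to $R\in N^1(X)$ modulo $N_f$. Then there is a surjection $g:X\to Z'$ to a projective variety, with $N_g\supseteq N_f$, and a class $H\in N_f$, such that $R+H$ is the pullback of an ample real class on $Z'$.
\end{proposition}

\begin{proof}
We work in $N^1(X)/N_f$, with a fixed norm. For $\mj\subseteq\mb$, let $\Lambda_\mj$ be the span of the $\delta_I$ with $I\in\mj$, and put $\delta_\mj=\sum_{I\in\mj}\delta_I$. There are finitely many subspaces $\Lambda_\mj$. Choose $\eta>0$ so small that each of them either contains $R$ or has distance more than $\eta\sum_{I\in\mb}\|\delta_I\|$ from $R$.

Fix $x\in X$, and take the expressions $D_m=\sum a_{I,m}\delta_I$ at $x$. Some subset $\mj(x)$ equals $\{I:|a_{I,m}|\ge\eta\}$ for infinitely many $m$. For these $m$, the distance from $D_m$ to $\Lambda_{\mj(x)}$ is at most $\eta\sum\|\delta_I\|$, and $D_m-\epsilon\eta\,\delta_{\mj(x)}\in\Fr_x$. Passing to the limit gives
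\begin{equation}\label{limitdata}
x\notin\delta_{\mj(x)},\qquad R\in\Lambda_{\mj(x)},\qquad R-\epsilon\eta\,\delta_{\mj(x)}\in\Fr_x(f).
\end{equation}

Let $\Lambda=\bigcap_x\Lambda_{\mj(x)}$, a rational subspace containing $R$. Only finitely many sets $\mj(x)$ occur. So if $R'\in\Lambda$ is close enough to $R$, then for every $x$ we can write $R'-R=\sum_{I\in\mj(x)}e_I\delta_I$ with $|e_I|\le\epsilon\eta/2$. Hence \eqref{limitdata} holds for $R'$, with $\epsilon\eta/2$ in place of $\epsilon\eta$.

Suppose in addition that $R'$ is rational. Since linear and numerical equivalence agree on $X$, a positive multiple of $R'$ is represented by a line bundle $L$ which, for each set $\mj=\mj(x)$, has the form
\[
L\cong\mo\Bigl(\sum_{I\in\mj}n_I\delta_I\Bigr)\otimes f^*M_\mj
\]
with $n_I\in\mathbb Z$ and $M_\mj\in\Pic(Z)$. Choose finitely many effective Cartier divisors $H_c$ on $Z$, with empty intersection, such that every $M_\mj$ is trivial on every $Z\setminus H_c$. Theorem \ref{criterion} applies to $L$ and the divisors $\delta_\mj+f^*H_c$. So a positive multiple of $R'$ is represented, modulo $N_f$, by a base point free divisor.

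The class $R$ is a convex combination of such rational classes $R'$. Thus $R\equiv\sum t_jB_j$ modulo $N_f$, with $t_j>0$ and $B_j$ base point free. Let $g$ be the product of $f$ and the maps given by the $|B_j|$, and let $Z'$ be its image. If $H_0$ is ample on $Z$, then $f^*H_0+\sum t_jB_j$ is the pullback of an ample class on $Z'$.
\end{proof}

\subsection{Proof of Theorem \ref{sandwich}}
There are countably many classes of base point free divisors. If the theorem fails, we can enumerate them and choose, for each $m$, an $\epsilon$-controlled class $D_m$ outside the cone generated by the first $m$. Then no free cone contains infinitely many terms of the sequence $(D_m)$. We derive a contradiction.

Fix a Euclidean norm on $N^1(X)$. Given $f:X\to Z$ as above, write $D_m=H_m+R_m$ with $H_m\in N_f$ and $R_m\perp N_f$. Say that $f$ is \emph{adapted} if there are a subsequence, a free cone $\Pi$, and numbers $\rho_m>0$ such that, along the subsequence,
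\begin{enumerate}
\item the ball in $N_f$ with center $H_m$ and radius $\rho_m$ lies in $\Pi$;
\item $\|R_m\|/\rho_m\to0$.
\end{enumerate}
The constant map is adapted, with $\Pi=\{0\}$ and $\rho_m=m(1+\|D_m\|)$. Choose an adapted $f$ for which $\dim N_f$ is maximal, and pass to its subsequence.

If $R_m=0$, then $D_m\in\Pi$, so this happens only finitely often. Put $r_m=\|R_m\|$. After passing to a further subsequence, $R_m/r_m$ converges to a unit vector $R\perp N_f$. Apply Proposition \ref{limit} to the classes $D_m/r_m$, obtaining $g$ and $H$. Since $R\in N_g$, we have $\dim N_g>\dim N_f$. It remains to show that $g$ is adapted.

The ample cone of $Z'$ is open. So there is a free cone $\Pi'$ containing a ball in $N_g$ with center $R+H$ and some radius $2\sigma>0$. Let $D_m=H'_m+R'_m$ be the orthogonal decomposition for $g$. Then $\|R'_m\|=o(r_m)$, and
\[
H'_m=(H_m-r_mH)+r_m(R+H+v_m),\qquad v_m\in N_g,\quad v_m\to0 .
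\]
For large $m$, the first summand lies in $\Pi$ by (1) and (2). Hence the ball in $N_g$ with center $H_m'$ and radius $\sigma r_m$ lies in the free cone $\Pi+\Pi'$. Thus $g$ is adapted, a contradiction. \qed

\section{Proof of Theorem \ref{criterion}}\label{criterionproof}

\subsection{The cones $\Fr_x(f)$}
For $M\in N^1(X)$, let $G(M)=\{x\in X: M\in\Fr_x(f)\}$. Part (c) below is a relative form of the description of the restricted base locus by asymptotic multiplicities; compare \cite{ELMNP}.

\begin{lemma}\label{cones}
\begin{enumerate}
\item[(a)] $G(M)$ is a countable intersection of Zariski open sets.
\item[(b)] Let $T$ be an irreducible projective variety, and let $\pi:T\to X$ be a morphism into a fiber of $f$ whose image meets $G(M)$. Then the product of $\pi^*M$ with any $\dim T-1$ nef classes is non-negative.
\item[(c)] Let $C$ be an irreducible curve in a fiber of $f$. If $C$ meets $G(M)$ and $M\cdot C=0$, then $C\subseteq G(M)$.
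\end{enumerate}
\end{lemma}

\begin{proof}
A point $x$ lies in $G(M)$ if and only if there are effective $\QQ$-divisors $\Gamma_j$ avoiding $x$ which converge to $M$ modulo $N_f$. Parts (a) and (b) follow.

For (c), take such divisors for a point $x\in C\cap G(M)$, and let $y\in C$. Then $\operatorname{mult}_y\Gamma_j\le\Gamma_j\cdot C\to0$. Choose positive rational numbers $t_j\to\infty$ with $\operatorname{mult}_y(t_j\Gamma_j)<1$. The multiplier ideal of $t_j\Gamma_j$ is trivial at $y$ \cite[Proposition 9.5.13]{Laz}. Choose integral divisors $M_j$ such that the classes $M_j-t_j\Gamma_j$ are ample and bounded, and fix a very ample divisor $\Theta$. By Nadel vanishing and regularity \cite[Proposition 9.4.26]{Laz}, the multiplier ideal becomes globally generated after twisting by
\[
M'_j=K_X+M_j+(\dim X+1)\Theta .
\]
Hence $M'_j\in\Fr_y$. Since $M'_j/t_j$ converges to $M$ modulo $N_f$, we get $y\in G(M)$.
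\end{proof}

\subsection{Setting up the induction}
Put $G_a=G(L-\tau E_a)\setminus E_a$. By hypothesis these sets cover $X$. If an irreducible curve $C$ in a fiber of $f$ meets $G_a$, then $L\cdot C\ge\tau E_a\cdot C\ge0$. So $L$ is nef on the fibers of $f$. If moreover $L\cdot C=0$, then $C$ is disjoint from $E_a$, and $C\subseteq G_a$ by Lemma \ref{cones}(c). Call a connected closed subset of a fiber of $f$ \emph{null} if $L$ has degree zero on all its curves. We have shown:
\begin{equation}\label{null}
\text{a null set which meets $G_a$ is contained in $G_a$.}
\end{equation}

It suffices to show that $L$ is semiample on $f^{-1}(S)$ for each affine open $S\subseteq Z$. Indeed, $f^*f_*L^k\to L^k$ is then surjective for some $k$, and one chooses $H$ so that $f_*L^k\otimes H$ is globally generated.

We prove that $L$ is semiample on every closed subscheme $Y\subseteq f^{-1}(S)$, by Noetherian induction on the support. So let $Y$ be non-empty, and assume the statement for all subschemes with strictly smaller support.

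\subsection{A fibration on a modification of $Y$}
For a closed point $x$, let $\ma(x)=\{a:x\in G_a\}$. Choose $\ma$ maximal among the sets $\ma(x)$ with $x\in Y$, and put
\[
G=\{x\in Y:\ma(x)=\ma\},\qquad E=\sum_{a\in\ma}E_a .
\]
Let $Y_*$ be the union of the irreducible components of $Y$ which meet $G$. By Lemma \ref{cones}(a), a very general point $x$ of a component satisfies $\ma(x)\supseteq\ma(x')$ for every $x'$ in that component. So the very general points of each component of $Y_*$ lie in $G$, and $Y_*$ is covered by the open sets $X\setminus E_a$ with $a\in\ma$.

Let $U\subseteq Y$ be the open subscheme obtained by removing $E$ and the components not in $Y_*$. It contains $G$. Choose trivializing sections $s_a$ of $L$ on $X\setminus E_a$, and consider
\[
u=(s_a/s_b)_{a,b\in\ma}:U\longrightarrow \PP:=(\PP^1)^{\ma\times\ma}.
\]
Let $\widetilde Y\subseteq Y\times\PP$ be the scheme-theoretic closure of the graph of $u$. The projection $p:\widetilde Y\to Y$ is an isomorphism over $U$, and we regard $U$ and $G$ as subsets of $\widetilde Y$. By density, the $(a,b)$ coordinate of $\PP$ equals $s_a/s_b$ on $p^{-1}(Y\setminus(E_a\cup E_b))$. Let
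\[
\widetilde Y\xrightarrow{\ h\ }W\longrightarrow S\times\PP
\]
be the Stein factorization, so that $h_*\mo_{\widetilde Y}=\mo_W$. The pullback $Q$ of $\mo(1,\dots,1)$ to $W$ is ample and globally generated.

\begin{lemma}\label{descend}
There is a line bundle $L_W$ on $W$, nef over $S$, with $h^*L_W=p^*L$. The closed set $\Xi=h(\widetilde Y\setminus U)$ contains no irreducible component of $W$.
\end{lemma}

\begin{proof}
Let $C$ be an integral curve in a closed fiber of $h$; it is embedded in $Y_*$ by $p$. If $a,b\in\ma$ and $C$ lies in neither $E_a$ nor $E_b$, then $s_a/s_b$ is a non-zero constant on $C\setminus(E_a\cup E_b)$. The sets $C\setminus E_a$ with $a\in\ma$ cover $C$, so such an $s_a$ extends to a trivialization of $L|_C$. Thus $p$ maps every closed fiber of $h$ to a null set.

By \eqref{null}, this null set lies in some $X\setminus E_a$. Hence $p^*L$ is trivial near each closed fiber of $h$. It follows that $L_W=h_*p^*L$ is a line bundle with $h^*L_W=p^*L$. It is nef over $S$ because $L$ is.

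Again by \eqref{null}, a fiber of $h$ which meets $G$ lies in $G\subseteq U$. So $\Xi$ is disjoint from $h(G)$, which is dense in $W$.
\end{proof}

\begin{lemma}\label{big}
For some $m_0>0$ there is a section $t$ of $L_W^{m_0}\otimes Q^{-1}$ which vanishes at every point of $\Xi$, but not at every point of $W$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the generic point of a component of the image of $W$ in $S$. The localization $W_\zeta=W\times_S\operatorname{Spec}\mo_{S,\zeta}$ is projective over an Artinian quotient of $\mo_{S,\zeta}$, and hence over a coefficient field. Let $e=\dim W_\zeta$, and let $W_1$ be a reduced irreducible component of $W$ with $\dim W_{1,\zeta}=e$.

We claim that $(L_W^e\cdot W_{1,\zeta})>0$. This is clear if $e=0$. Otherwise choose a component $\widetilde Y_1$ of $\widetilde Y$ with image $W_1$, and a very general point $x\in\widetilde Y_1$, so that $x\in G$. Let $T$ be the normalization of the component through $x$ of the fiber of $\widetilde Y_1\to S$. Its image in $W$ is an $e$-dimensional component of a general fiber of $W_1$ over $\overline{\{\zeta\}}$.

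On $T$, the bundle $Q$ has a section without zeros outside the preimage of $E$. So $kE-Q$ is effective on $T$ for large $k$. Since $x\in G(|\ma|L-\tau E)$, Lemma \ref{cones}(b) shows that, for $c=\tau/(k|\ma|)$, the class $L-cQ$ has non-negative product with nef classes on $T$. Let $\Theta$ be ample on $T$, and put $d=\dim T-e$. Both $L$ and $Q$ are nef on $T$, so
\[
L^e\Theta^d\ \ge\ c\,L^{e-1}Q\,\Theta^d\ \ge\ \cdots\ \ge\ c^e\,Q^e\Theta^d\ >\ 0 .
\]
Thus $L_W^e$ is positive on the image of $T$. It is non-negative on the other components of that fiber, and the claim follows by generic flatness.

Let $\mathcal N$ be the nilradical of $\mo_W$. Let $\mi$ be the radical ideal of the union of $\Xi$ and the components other than $W_1$. By Lemma \ref{descend}, $\mi/\mathcal N$ is a sheaf of rank one on $W_1$. The bundle $L_W$ is nef on $W_\zeta$. By \cite[Theorem 1.4.40 and Corollary 1.4.41]{Laz} and the claim,
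\[
h^0\bigl(W_\zeta,(\mi/\mathcal N)\otimes Q^{-1}\otimes L_W^m\bigr)
\]
grows like a positive multiple of $m^e$, while $h^1(W_\zeta,\mathcal N\otimes Q^{-1}\otimes L_W^m)=O(m^{e-1})$. So for large $m$ the sheaf $\mi\otimes Q^{-1}\otimes L_W^m$ has a section on $W_\zeta$ which is not nilpotent. Clearing denominators gives $t$.
\end{proof}

Let $F\subseteq W$ be the zero scheme of $t$, with ideal $\mk$. The set $h^{-1}(W\setminus F)$ is a non-empty open subset of $U$, and hence of $Y$. Let $\Sigma\subsetneq Y$ be its complement. Then $p$ is an isomorphism over $Y\setminus\Sigma$, and $p^{-1}(\Sigma)=h^{-1}(F)$ as sets. By induction, $L$ is semiample on every subscheme of $Y$ supported on $\Sigma$.

\subsection{Gluing sections}
We use the theorem on formal functions in the following form \cite[4.1.7]{EGA}. Let $\pi:T\to T'$ be a proper morphism of Noetherian schemes, and let $\mi\subseteq\mo_{T'}$ be an ideal. Then the inverse systems $\{\pi_*\mo_T/\mi^k\pi_*\mo_T\}$ and $\{\pi_*(\mo_T/\mi^k\mo_T)\}$ are pro-isomorphic. That is, for each $k$ there are $k'\ge k$ and a map
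\begin{equation}\label{formal}
\pi_*(\mo_T/\mi^{k'}\mo_T)\longrightarrow\pi_*\mo_T/\mi^k\pi_*\mo_T
\end{equation}
compatible with the natural maps. We may twist \eqref{formal} by any line bundle on $T'$.

\begin{lemma}\label{glue}
There is a subscheme $\Sigma'\subseteq Y$ with support $\Sigma$ such that the following holds for all $m$. If $\sigma\in H^0(\Sigma',L^m)$ and $\tilde\sigma\in H^0(\widetilde Y,p^*L^m)$ agree on $p^{-1}(\Sigma')$, then some section of $L^m$ on $Y$ pulls back to $\tilde\sigma$ and agrees with $\sigma$ at every point of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mi$ be the ideal of $\Sigma$, and let $\iota:\mo_Y\to p_*\mo_{\widetilde Y}$ be the natural map. Its kernel and cokernel are supported on $\Sigma$. By the Artin--Rees lemma, $\iota$ is injective on $\mi^{j}$ for some $j\ge1$. Choose $k\ge j$ with $\mi^kp_*\mo_{\widetilde Y}\subseteq\iota(\mi^j)$. Take $k'$ as in \eqref{formal} for $p$, and let $\Sigma'$ be defined by $\mi^{k'}$.

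Locally, lift $\sigma$ to a section $\sigma_0$ on $Y$. Then $\tilde\sigma-\iota(\sigma_0)$ vanishes on $p^{-1}(\Sigma')$. By \eqref{formal} it equals $\iota(\sigma_1)$ for a local section $\sigma_1$ of $\mi^jL^m$. The sum $\sigma_0+\sigma_1$ is the unique local section which maps to $\tilde\sigma$ and is congruent to $\sigma$ modulo $\mi^j$. These local sections therefore glue.
\end{proof}

\subsection{Conclusion of the proof}
Let $\mathcal F$ be the quotient of $\mo_W$ by the subsheaf of sections supported on $F$. For large $k$, multiplication by $t^k$ gives
\[
\mk^k\otimes L_W^m\cong\mathcal F\otimes Q^k\otimes L_W^{m-km_0}.
\]
Fujita's vanishing theorem holds for projective schemes over a Noetherian ring \cite[Theorem 1.5]{Keeler}. It says that for large $k$, the sheaf $\mathcal F\otimes Q^k\otimes M$ has no higher cohomology for any nef line bundle $M$. So we can fix $k$ such that
\begin{equation}\label{fujita}
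H^1(W,\mk^k\otimes L_W^m)=0\qquad\text{for all } m\ge km_0,
\end{equation}
and such that the subscheme $F'$ defined by $\mk^k$ satisfies $h^{-1}(F')\supseteq p^{-1}(\Sigma')$. Take $k'$ as in \eqref{formal} for $h$ and $\mk$, and let $F''$ be defined by $\mk^{k'}$. Finally choose a subscheme $\Sigma''\supseteq\Sigma'$ of $Y$, with support $\Sigma$, such that $p^{-1}(\Sigma'')\supseteq h^{-1}(F'')$.

Let $x$ be a closed point of $Y$. We find a section of a positive power of $L$ on $Y$ which is non-zero at $x$.

\emph{Case 1: $x\notin\Sigma$.} Choose $\alpha\in H^0(W,Q^k)$ non-zero at $h(x)$. The section $h^*(t^k\alpha)$ of $p^*L^{km_0}$ is non-zero at $x$ and vanishes on $p^{-1}(\Sigma')$. By Lemma \ref{glue}, with $\sigma=0$, it comes from $Y$.

\emph{Case 2: $x\in\Sigma$.} By induction there are $m\ge km_0$ and $\sigma\in H^0(\Sigma'',L^m)$ with $\sigma(x)\neq0$. Pull $\sigma$ back to $h^{-1}(F'')$. By \eqref{formal}, its restriction to $h^{-1}(F')$ comes from a section of $L_W^m$ on $F'$. By \eqref{fujita}, that section extends to $W$. The pullback $\tilde\sigma$ of the extension agrees with $\sigma$ on $p^{-1}(\Sigma')$, and Lemma \ref{glue} gives the required section on $Y$.

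As $Y$ is Noetherian, $L$ is semiample on $Y$. This completes the induction, and proves Theorems \ref{criterion}, \ref{sandwich} and \ref{main}. \qed

\end{document}
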